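\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\AS}{(\mathcal{A},\mathcal{S})}
\newcommand{\Span}[1]{\left\langle #1\right\rangle}

\title{Short Proofs for High-Rate Minimum Storage\\ Regenerating Codes over Small Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raviv, Silberstein, and Etzion constructed access-optimal minimum storage regenerating (MSR) codes with two parities, $2m$ systematic nodes, and sub-packetization $2^m$, over every field of size at least $m+1$. A short proof of their theorem is given, which is the same in all characteristics. Every coding matrix is a scalar matrix plus a matrix whose square is zero, and the MDS property follows from the invertibility of a nonzero scalar plus a nilpotent matrix.

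Their two theorems for three parities also receive short proofs, over smaller fields and without roots of unity. For $3m$ systematic nodes and odd characteristic, the field size drops from $6m+1$ to $4m+1$. For $4m$ systematic nodes, a field of size $10m+1$ suffices. The bounds $m+1$ and $4m+1$ are shown to be exact for codes of this form.
\end{abstract}

\section{Introduction}

A distributed storage system keeps a file of $k\ell$ symbols of $\bF_q$ on $n=k+r$ nodes, with $\ell$ symbols in each node. The file itself occupies $k$ \emph{systematic} nodes, and the other $r$ nodes hold \emph{parities}. Suppose that any $k$ nodes determine the file (the MDS property). Dimakis et al.~\cite{dimakis} showed that rebuilding one node from the other $n-1$ then requires a download of at least $(n-1)\ell/r$ symbols. In this paper, an \emph{MSR code} is an MDS code which meets this bound for each systematic node. Three further properties are of interest.

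\begin{enumerate}
\item \textbf{Optimal access}: a helper node reads only the $\ell/r$ symbols that it sends.
\item \textbf{Small sub-packetization $\ell$}: in the model of Section~\ref{sec:condition}, optimal access implies $k\le r\log_r\ell$~\cite{TWB}. Equality is attained by the Kronecker product codes of Cadambe et al.~\cite{CHLM}, over large fields.
\item \textbf{Small field}: for $r=2$, $\ell=2^m$, and $k=2m$, Wang, Tamo, and Bruck~\cite{WTB} obtained optimal access with $q\ge 2m+1$. Li, Tang, and Parampalli~\cite{LTP} gave codes with $q\ge m+1$ in which half of the systematic nodes have optimal access. The main theorem of Raviv, Silberstein, and Etzion~\cite[Theorem~2]{RSE} gives optimal access to all of them, for every prime power $q\ge m+1$.
\end{enumerate}

Later constructions, such as~\cite{YB2,LWHY}, allow any $r$ and repair the parity nodes as well. They use at least $n$ field elements, and so they do not imply this theorem. We know of no proof of it other than the original one.

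We prove the theorem in a few lines (Theorem~\ref{thm:main}). We also prove the two results of~\cite{RSE} for three parities, Theorems~3 and~5 there, under weaker assumptions on the field. The repair subspaces are those of~\cite{WTB,RSE}, and the simplification comes from the choice of the coding matrices. Table~\ref{tab} compares the results. No statement of~\cite{RSE} is used in the proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$r$ & $k$ & optimal access & field in~\cite{RSE} & field in this paper & Theorem\\ \hline\hline
2 & $2m$ & $2m$ nodes & $q\ge m+1$ & $q\ge m+1$ & \ref{thm:main}\\ \hline
3 & $3m$ & $3m$ nodes & odd $q\ge 6m+1$ & odd $q\ge 4m+1$ & \ref{thm:three}\\
 & & & even $q\ge 3m+1$ & even $q\ge 3m+1$ & \\ \hline
3 & $4m$ & $3m$ nodes & $q>\max\{42m,\deg Q\}+1$ & odd $q\ge 10m+1$ & \ref{thm:long}\\
 & & & & even $q\ge 5m+1$ & \\ \hline
\end{tabular}
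\caption{Codes with $\ell=r^m$. For $r=3$, the codes of~\cite{RSE} also require $3\mid q-1$. The polynomial $Q$ is defined in~\cite{RSE}, and its degree is not computed there.}\label{tab}
\end{table}

\subsection{Organization}
Section~\ref{sec:prelim} states the algebraic problem, and Section~\ref{sec:technique} explains the idea and its sources. The entire proof of the main theorem is in Section~\ref{sec:two}. Sections~\ref{sec:three} and~\ref{sec:long} treat three parities, and Section~\ref{sec:bound} bounds the field size from below. The main theorem does not depend on these last three sections.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $[m]=\{1,\ldots,m\}$, and $\Span{\cdot}$ for the linear span. Unless stated otherwise, vectors are rows, matrices act on them from the right, and eigenvectors are left eigenvectors. If $N$ is nilpotent and $\lambda\ne0$, then $\lambda I+N$ is invertible, since its only eigenvalue is $\lambda$.

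\subsection{The Subspace Condition}\label{sec:condition}
An \emph{$\AS$-set} of size $k$ is a family $\{(A_i,S_i)\}_{i=1}^k$ of invertible $\ell\times\ell$ matrices $A_i$ over $\bF_q$ and subspaces $S_i\subseteq\bF_q^\ell$ of dimension $\ell/r$. It defines a code in which the systematic nodes hold columns $C_1,\ldots,C_k\in\bF_q^\ell$ and the parity nodes hold $\sum_iA_i^sC_i$, for $0\le s<r$.

\begin{definition}[\cite{TWB,WTB,RSE}]\label{def:condition}
An $\AS$-set satisfies the \emph{subspace condition} if it has the following three properties.
\begin{description}
\item[Independence:] $S_i+S_iA_i+\cdots+S_iA_i^{r-1}=\bF_q^\ell$ for every $i$.
\item[Invariance:] $S_iA_j=S_i$ whenever $i\ne j$.
\item[Nonsingularity:] all square block submatrices of the $k\times r$ block matrix $(A_i^s)_{i,s}$, and of the $r\times k$ block matrix $(A_i^s)_{s,i}$, are invertible. Here $i\in[k]$ and $0\le s<r$.
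\end{description}
It is \emph{access-optimal} if every $S_i$ is spanned by unit vectors.
\end{definition}

The definition in~\cite{RSE} mentions only the first block matrix, whereas decoding from the parities uses the second. Since the $A_i$ need not commute, we verify both.

The subspace condition yields an MSR code~\cite{WTB}. Indeed, nonsingularity gives the MDS property. To repair node $i$, each other node multiplies its column by a matrix whose rows are a basis of $S_i$, and sends the result. By invariance, the terms with $j\ne i$ can be removed from the data sent by the parities, and by independence the remainder determines $C_i$. If the basis consists of unit vectors, the helpers read only what they send.

In a $2\times2$ block submatrix, the lower power of each $A_i$ can be divided out. Hence, for $r\in\{2,3\}$, nonsingularity is equivalent to the following conditions.
\begin{itemize}
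\item[N1.] $A_i^s-A_j^s$ is invertible for $i\ne j$ and $1\le s<r$.
\item[N2.] (Only for $r=3$.) For any three of the matrices, say $X,Y,Z$, both
\[
V=\begin{pmatrix}I&X&X^2\\ I&Y&Y^2\\ I&Z&Z^2\end{pmatrix}
\qquad\text{and}\qquad
V'=\begin{pmatrix}I&I&I\\ X&Y&Z\\ X^2&Y^2&Z^2\end{pmatrix}
\]
are invertible.
\end{itemize}

\section{The Technique}\label{sec:technique}

As in~\cite{CHLM,WTB}, the unit vectors are indexed by strings of length $m$, and each coding matrix acts on one position of the string. For $r=2$, the matrices of the access-optimal nodes in~\cite{WTB} act as triangular $2\times2$ matrices with two distinct eigenvalues. Thus each position uses two field elements.

For odd $q$, the matrices of~\cite{RSE} also have two eigenvalues, $\lambda$ and $-\lambda$. The field is halved by letting two positions share this pair. The sharing requires a sign pattern which depends on a second position, a compatible ordering of matchings, and a case analysis of the differences of the matrices.

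Independence, however, needs only a nonzero entry off the diagonal. We therefore let the two eigenvalues coincide, and use
\[
\begin{pmatrix}\lambda&1\\0&\lambda\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\lambda&0\\1&\lambda\end{pmatrix}.
\]
The difference of these matrices is invertible over every field. Each position now uses one field element, and nothing has to be shared.

The closest earlier construction is that of~\cite{RSE} for even $q$. There $\lambda=-\lambda$, and its matrices are $\lambda_i(I+N_{i,a})$ in the notation below. Our observation is that such Jordan blocks work in every characteristic, and that nilpotency replaces the case analysis.

\section{An MSR Code with Two Parities}\label{sec:two}

Let $\ell=2^m$, and denote the unit vectors of $\bF_q^\ell$ by $e_x$, $x\in\{0,1\}^m$. Let $x^{(i)}$ be the string $x$ with its $i$-th bit flipped. Fix distinct $\lambda_1,\ldots,\lambda_m\in\bF_q^*$. For $i\in[m]$ and $a\in\{0,1\}$, define
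\begin{equation}\label{eq:main}
e_xN_{i,a}=\begin{cases}e_{x^{(i)}}&\text{if }x_i=a,\\ 0&\text{otherwise,}\end{cases}
\qquad
A_{i,a}=\lambda_iI+N_{i,a},
\qquad
S_{i,a}=\Span{e_x : x_i=a}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $m\ge1$ and every prime power $q\ge m+1$, the $2m$ pairs $(A_{i,a},S_{i,a})$ form an access-optimal $\AS$-set which satisfies the subspace condition with $r=2$ and $\ell=2^m$.
\end{theorem}

\begin{proof}
Each $S_{i,a}$ is spanned by $\ell/2$ unit vectors. Each $A_{i,a}$ is invertible, since $N_{i,a}^2=0$.

\emph{Independence.} If $x_i=a$, then $S_{i,a}+S_{i,a}A_{i,a}$ contains both $e_x$ and $e_xA_{i,a}-\lambda_ie_x=e_{x^{(i)}}$. Hence it contains all the unit vectors.

\emph{Invariance.} Let $(j,b)\ne(i,a)$. If $j\ne i$, then $N_{j,b}$ does not change the $i$-th bit, and if $j=i$, then it vanishes on $S_{i,a}$. So the invertible matrix $A_{j,b}$ maps $S_{i,a}$ into, and hence onto, itself.

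\emph{Nonsingularity.} We check N1. The matrix $A_{i,0}-A_{i,1}$ sends $e_x$ to $\pm e_{x^{(i)}}$, so it is invertible. For $i\ne j$, the matrices $N_{i,a}$ and $N_{j,b}$ act on different bits and therefore commute. Thus their difference is nilpotent, and
\[
A_{i,a}-A_{j,b}=(\lambda_i-\lambda_j)I+(N_{i,a}-N_{j,b})
\]
is invertible because $\lambda_i\ne\lambda_j$.
\end{proof}

\section{An MSR Code with Three Parities}\label{sec:three}

\subsection{Three Parities from One Position}
In this subsection $\ell=r=3$, the unit vectors are $e_0,e_1,e_2$, and indices are taken modulo~3. Let $q\ge4$, and fix $t\in\bF_q\setminus\{0,1,-1\}$. Let $\alpha,\beta,\gamma\in\bF_q^*$ satisfy
\begin{equation}\label{eq:abc}
\beta\notin\{\alpha,\gamma\},\qquad (\alpha+\beta)(\beta+\gamma)(\gamma+\alpha)\ne0.
\end{equation}
The case $\gamma=\alpha$ is allowed, and it again produces a Jordan block. Put $\epsilon=\gamma-\beta$. Put $\delta=\gamma-\alpha$ if $\gamma\ne\alpha$, and $\delta=1$ otherwise. Define
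\[
B_0=\begin{pmatrix}\gamma&\delta&\epsilon\\0&\alpha&0\\0&0&\beta\end{pmatrix},\qquad
B_1=\begin{pmatrix}\beta&0&0\\t\epsilon&\gamma&\delta\\0&0&\alpha\end{pmatrix},\qquad
B_2=\begin{pmatrix}\alpha&0&0\\0&\beta&0\\t\delta&t\epsilon&\gamma\end{pmatrix}.
\]
Inserting a factor $t$ on one side of the diagonal is a device borrowed from Ye and Barg~\cite{YB2}. With $(x_0,x_1,x_2)=(\delta,\delta,t\delta)$ and $(y_0,y_1,y_2)=(\epsilon,t\epsilon,t\epsilon)$, we have
\begin{equation}\label{eq:B}
e_aB_a=\gamma e_a+x_ae_{a+1}+y_ae_{a+2},\qquad e_{a+1}B_a=\alpha e_{a+1},\qquad e_{a+2}B_a=\beta e_{a+2}.
\end{equation}

\begin{lemma}\label{lem:three}
The set $\{(B_a,\Span{e_a})\}_{a=0}^2$ satisfies the subspace condition.
\end{lemma}

\begin{proof}
Each $B_a$ has the eigenvalues $\alpha,\beta,\gamma$, so it is invertible, and invariance follows from~\eqref{eq:B}. The matrix $B_a^2$ is again of the form~\eqref{eq:B}, with
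\begin{equation}\label{eq:square}
(\alpha,\beta,\gamma,x_a,y_a)\quad\text{replaced by}\quad\bigl(\alpha^2,\beta^2,\gamma^2,(\gamma+\alpha)x_a,(\gamma+\beta)y_a\bigr).
\end{equation}
Hence the vectors $e_a,e_aB_a,e_aB_a^2$ have determinant $x_ay_a(\beta-\alpha)\ne0$. This proves independence, and it also shows that all eigenspaces of $B_a$ are one-dimensional.

For N1, it suffices to consider the pairs $B_a,B_{a+1}$. In the basis $e_a,e_{a+1},e_{a+2}$,
\[
\det(B_a-B_{a+1})=\det\begin{pmatrix}\gamma-\beta&x_a&y_a\\-y_{a+1}&\alpha-\gamma&-x_{a+1}\\0&0&\beta-\alpha\end{pmatrix}
=(\beta-\alpha)\bigl(x_ay_{a+1}-(\gamma-\alpha)(\gamma-\beta)\bigr).
\]
Since $x_ay_{a+1}=t\delta\epsilon$, the last factor is $(t-1)\delta\epsilon$ if $\gamma\ne\alpha$, and $t\epsilon$ otherwise. In both cases it is nonzero. The substitution~\eqref{eq:square} multiplies the determinant by $(\alpha+\beta)(\beta+\gamma)(\gamma+\alpha)$, so $B_a^2-B_{a+1}^2$ is invertible too.

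For N2 we argue as in Hautus' eigenvector test~\cite{Hautus}. The left kernel of $V$ consists of the triples $(u_0,u_1,u_2)$ with $\sum_au_aB_a^s=0$ for $s=0,1,2$. The $B_a$ have the same characteristic polynomial, so by the Cayley--Hamilton theorem this equation holds for $s=3$ as well. Thus the kernel is invariant under the map $(u_a)\mapsto(u_aB_a)$. If it is nonzero, it contains an eigenvector of this map. That is, for some $\mu\in\{\alpha,\beta,\gamma\}$ there are vectors $u_a$, not all zero, with $u_aB_a=\mu u_a$ and $\sum_au_a=0$.

Therefore $V$ is invertible if, for each $\mu$, the left $\mu$-eigenvectors of $B_0,B_1,B_2$ are linearly independent. The same argument applies to the right kernel of $V'$ and the right eigenvectors. The eigenvectors of $B_a$ are listed below, each with the determinant of the three vectors $a=0,1,2$.
\[
\begin{array}{c|cc|cc}
\mu&\text{left eigenvector}&\det&\text{right eigenvector (transposed)}&\det\\ \hline
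\beta&e_{a+2}&1&\epsilon e_{a+2}-y_ae_a&\epsilon^3(1-t^2)\\
\alpha\ \ (\text{if }\gamma=\alpha)&e_{a+1}&1&e_a&1\\
\alpha\ \ (\text{if }\gamma\ne\alpha)&e_{a+1}&1&\delta e_{a+1}-x_ae_a&\delta^3(1-t)\\
\gamma\ \ (\text{if }\gamma\ne\alpha)&e_a+\frac{x_a}{\delta}e_{a+1}+\frac{y_a}{\epsilon}e_{a+2}&(1-t)^2&e_a&1
\end{array}
\]
None of these determinants is zero.
\end{proof}

\subsection{Three Parities from Many Positions}
Identify $\bF_q^{3^m}$ with $(\bF_q^3)^{\otimes m}$. The \emph{lift to position $i$} of a $3\times3$ matrix $B$ and a line $U\subseteq\bF_q^3$ is the pair
\[
\bigl(I\otimes\cdots\otimes B\otimes\cdots\otimes I,\quad \bF_q^3\otimes\cdots\otimes U\otimes\cdots\otimes\bF_q^3\bigr),
\]
with $B$ and $U$ in the $i$-th factor. If $U$ is spanned by a unit vector, then its lift is spanned by unit vectors.

The next lemma collects familiar ideas. The product structure is from~\cite{CHLM,WTB}, and elimination with commuting blocks is used in~\cite{RSE,YB1}. A reduction of the MDS property to conditions within one position appears in~\cite{LWHY}.

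\begin{lemma}\label{lem:lift}
For $i\in[m]$, let $\mathcal{B}_i$ satisfy the subspace condition with $\ell=r=3$, and let all eigenvalues of its matrices lie in $\Lambda_i\subseteq\bF_q^*$. Assume that $\lambda^2\ne\mu^2$ whenever $\lambda\in\Lambda_i$, $\mu\in\Lambda_j$, and $i\ne j$. Then the union over $i$ of the lifts of $\mathcal{B}_i$ to position $i$ satisfies the subspace condition with $r=3$ and $\ell=3^m$.
\end{lemma}

\begin{proof}
Up to the order of the coordinates, the lift of $\mathcal{B}_i$ is a direct sum of copies of $\mathcal{B}_i$. So every requirement which involves a single position holds. A matrix at one position commutes with the matrices at the other positions and preserves their subspaces, which gives invariance.

If $X$ and $Y$ are at positions $i\ne j$, then they commute, and so every eigenvalue of $X^s-Y^s$ is $\lambda^s-\mu^s$ for some $\lambda\in\Lambda_i$ and $\mu\in\Lambda_j$. This is nonzero for $s=1,2$, and N1 follows.

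If $X,Y,Z$ are not all at one position, then one of them, say $X$, commutes with the other two. In $V$, subtract the second block column times $X$ from the third, and then the first times $X$ from the second. The block rows become $(I,0,0)$, $(I,Y-X,(Y-X)Y)$, and $(I,Z-X,(Z-X)Z)$. Hence
\[
\det V=\det(Y-X)\det(Z-X)\det(Z-Y)\ne0.
\]
The same computation for the transposes of $X,Y,Z$ gives $\det V'\ne0$.
\end{proof}

\begin{theorem}\label{thm:three}
Let $q$ be odd with $q\ge4m+1$, or even with $q\ge3m+1$. Then there is an explicit access-optimal $\AS$-set of size $3m$ over $\bF_q$ which satisfies the subspace condition with $r=3$ and $\ell=3^m$.
\end{theorem}

\begin{proof}
For odd $q$, choose $2m$ nonzero elements $\alpha_i,\beta_i$ with distinct squares, and put $\gamma_i=\alpha_i$. For even $q$, choose $3m$ distinct nonzero elements $\alpha_i,\beta_i,\gamma_i$; their squares are distinct as well. Each triple satisfies~\eqref{eq:abc}, so Lemmas~\ref{lem:three} and~\ref{lem:lift} apply.
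\end{proof}

\section{A Longer Code with Three Parities}\label{sec:long}

By Lemma~\ref{lem:lift}, it suffices to place four nodes in one position. We use the eigenvectors of~\cite{WTB} and choose the eigenvalues explicitly. Let $v_0,v_1,v_2$ be the unit vectors of $\bF_q^3$, and let $v_3=-(v_0+v_1+v_2)$. Up to scaling, $\sum_bv_b=0$ is the only linear relation among these four vectors, and any three of them form a basis.

Let $\theta_0,\ldots,\theta_4\in\bF_q^*$ have distinct squares. For $a\in\{0,1,2,3\}$, define the invertible matrix $D_a$ by
\[
v_bD_a=\mu_{ab}v_b\quad(b\ne a),\qquad\text{where}\quad \mu_{ab}=\theta_{(a+2b)\bmod5}.
\]
Comparing subscripts modulo 5 shows that, for distinct $a,b,c$,
\begin{equation}\label{eq:distinct}
\mu_{ab}^2\notin\{\mu_{ac}^2,\ \mu_{cb}^2,\ \mu_{ba}^2\}.
\end{equation}
Let $\mathcal{P}$ be the space of polynomials in $z$ of degree at most 2. Given a set $T=\{a,b,c\}\subset\{0,1,2,3\}$ of size three, put
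\[
p_{ab}=(z-\mu_{ab})(z-\mu_{ba}),\qquad g_a=(z-\mu_{ba})(z-\mu_{ca}),
\]
and define $p_{bc},p_{ca},g_b,g_c$ in the same way.

\begin{lemma}\label{lem:quadratics}
Each of the triples $(p_{ab},p_{bc},p_{ca})$ and $(g_a,g_b,g_c)$ is a basis of $\mathcal{P}$.
\end{lemma}

\begin{proof}
Each triple splits the six entries $\mu_{ab},\mu_{ba},\ldots$ indexed by $T$ into three pairs of distinct roots. Modulo 5, the subscripts of $\theta$ in the roots of $p_{ab}$ add up to $3(a+b)$, and those of $g_a$ add up to $(a+b+c)+3a$. So the three monic polynomials in a triple are distinct.

The six entries take at most five values, so two of the polynomials have a common root. It remains to see that the third does not vanish there. Otherwise three entries are equal, and by~\eqref{eq:distinct} we may assume that $\mu_{ab}=\mu_{bc}=\mu_{ca}$. Then $a+b\equiv2c$ and $b+c\equiv2a$, which gives $a\equiv c\pmod5$, a contradiction.
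\end{proof}

\begin{lemma}\label{lem:four}
The set $\{(D_a,\Span{v_a})\}_{a=0}^3$ satisfies the subspace condition with $\ell=r=3$.
\end{lemma}

\begin{proof}
Invariance holds by definition. The vector $-v_a$ is the sum of three eigenvectors of $D_a$ with distinct eigenvalues, so independence follows from the Vandermonde determinant.

Let $\{a,b,c,d\}=\{0,1,2,3\}$ and $s\in\{1,2\}$. The matrix $D_a^s-D_b^s$ multiplies $v_c$ by $\mu_{ac}^s-\mu_{bc}^s$ and $v_d$ by $\mu_{ad}^s-\mu_{bd}^s$. Modulo $\Span{v_c,v_d}$ we have $v_a=-v_b$, so it acts on the quotient as $\mu_{ab}^s-\mu_{ba}^s$. These three scalars are nonzero by~\eqref{eq:distinct}, which proves N1.

For N2, consider the matrices $D_a$ with $a$ in a set $T$ of size three, and let $d$ be the remaining index. Let $(u_a)_{a\in T}$ be in the left kernel of $V$, and write $u_a=\sum_{b\ne a}\kappa_{ab}v_b$. For every $f\in\mathcal{P}$,
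\[
0=\sum_{a\in T}u_af(D_a)=\sum_{b=0}^3L_b(f)v_b,\qquad\text{where}\quad L_b(f)=\sum_{a\in T\setminus\{b\}}\kappa_{ab}f(\mu_{ab}).
\]
Thus the four functionals $L_b$ are equal. Since $L_b(g_b)=0$ for $b\in T$, they are zero by Lemma~\ref{lem:quadratics}. Each $L_b$ is a combination of evaluations at no more than three distinct points, so all the $\kappa_{ab}$ vanish.

Now let $(w_0,w_1,w_2)$ be in the left kernel of $V'$. Write $\sum_sw_sz^s=\sum_{b\in T}f_b(z)v_b$ with $f_b\in\mathcal{P}$, and put $f_d=0$. For each $a\in T$ this sum also equals $\sum_{b\ne a}(f_b-f_a)v_b$, so
\[
0=\sum_sw_sD_a^s=\sum_{b\ne a}\bigl(f_b(\mu_{ab})-f_a(\mu_{ab})\bigr)v_b.
\]
Hence $f_a-f_b$ is a scalar multiple of $p_{ab}$ for distinct $a,b\in T$. The three cyclic differences add up to zero, so by Lemma~\ref{lem:quadratics} the polynomials $f_a$, $a\in T$, coincide. Taking $b=d$ shows that this common polynomial vanishes at the three distinct points $\mu_{ad}$, $a\in T$. It is therefore zero, and so are $w_0,w_1,w_2$.
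\end{proof}

\begin{theorem}\label{thm:long}
Let $q$ be odd with $q\ge10m+1$, or even with $q\ge5m+1$. Then there is an explicit $\AS$-set of size $4m$ over $\bF_q$ which satisfies the subspace condition with $r=3$ and $\ell=3^m$, and in which $3m$ of the subspaces are spanned by unit vectors.
\end{theorem}

\begin{proof}
Choose $5m$ nonzero elements with distinct squares, assign five of them to each position, and apply Lemmas~\ref{lem:four} and~\ref{lem:lift}.
\end{proof}

\section{A Lower Bound on the Field Size}\label{sec:bound}

The counting argument below is from~\cite{TWB,WTB}. We add only the last step, which compares eigenvalues.

\begin{theorem}\label{thm:bound}
Let $r\in\{2,3\}$ and $\ell=r^m$. If an access-optimal $\AS$-set of size $rm$ over $\bF_q$ satisfies the subspace condition, then $\bF_q^*$ contains $(r-1)m$ elements whose $(r-1)$-th powers are distinct.
\end{theorem}

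\begin{proof}
For $J\subseteq[rm]$ let $S_J=\bigcap_{i\in J}S_i$, with $S_\varnothing=\bF_q^\ell$. If $j\notin J$, then the subspaces $S_{J\cup\{j\}}A_j^s$, $0\le s<r$, lie in $S_J$ by invariance, and their sum is direct by independence. By induction, $\dim S_J\le r^{m-|J|}$.

Each of the $rm$ subspaces contains $\ell/r$ unit vectors, so some unit vector $e$ lies in at least $m$ of them. If $J$ indexes $m$ of these, then $S_J=\Span{e}$. Thus $e$ is a common eigenvector of the $(r-1)m$ invertible matrices $A_j$, $j\notin J$. By N1, the $(r-1)$-th powers of its eigenvalues are distinct.
\end{proof}

Consequently, the condition $q\ge m+1$ in Theorem~\ref{thm:main} is necessary, and so is the condition $q\ge4m+1$ for odd $q$ in Theorem~\ref{thm:three}. For even $q$ and $r=3$, a gap remains between $2m+1$ and $3m+1$. The bound concerns codes given by Definition~\ref{def:condition}, and makes no claim about more general MSR codes.

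\begin{thebibliography}{10}

\bibitem{CHLM}
V.~R. Cadambe, C.~Huang, J.~Li, and S.~Mehrotra, ``Polynomial length MDS codes with optimal repair in distributed storage,'' \emph{Proc. Asilomar Conf. on Signals, Systems and Computers}, 2011.

\bibitem{dimakis}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{Hautus}
M.~L.~J. Hautus, ``Controllability and observability conditions of linear autonomous systems,'' \emph{Indag. Math.}, vol.~31, 1969.

\bibitem{LWHY}
G.~Li, N.~Wang, S.~Hu, and M.~Ye, ``MSR codes with linear field size and smallest sub-packetization for any number of helper nodes,'' arXiv:2303.10467.

\bibitem{LTP}
J.~Li, X.~Tang, and U.~Parampalli, ``A framework of constructions of minimal storage regenerating codes with the optimal access/update property,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~4, 2015; arXiv:1311.4947.

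\bibitem{RSE}
N.~Raviv, N.~Silberstein, and T.~Etzion, ``Constructions of high-rate minimum storage regenerating codes over small fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017. Theorem numbers refer to arXiv:1505.00919.

\bibitem{TWB}
I.~Tamo, Z.~Wang, and J.~Bruck, ``Access versus bandwidth in codes for storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014; arXiv:1303.3668.

\bibitem{WTB}
Z.~Wang, I.~Tamo, and J.~Bruck, ``Explicit minimum storage regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~8, 2016; earlier version arXiv:1411.6328.

\bibitem{YB1}
M.~Ye and A.~Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017; arXiv:1604.00454.

\bibitem{YB2}
M.~Ye and A.~Barg, ``Explicit constructions of optimal-access MDS codes with nearly optimal sub-packetization,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, 2017; arXiv:1605.08630.

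\end{thebibliography}

\end{document}
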